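\documentclass[reqno,10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
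\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\we}{\xrightarrow{\ \sim\ }}
\newcommand{\xra}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title{Enriched cofibration categories without flatness,\\ and diagram categories without model structures\thanks{%
\emph{2020 Mathematics Subject Classification}. Primary 55U35; Secondary 18N40, 18D20.\newline
\emph{Key words and phrases}. cofibration category, diagram category, projective structure, model category.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vok\v{r}\'inek proved that enriched diagrams in a cofibration category $\mcM$ carry a projective cofibration structure if the indexing category $\mcC$ is locally flat. We remove the homotopical part of this hypothesis: it is enough that the hom-objects of $\mcC$ take cofibrations to cofibrations, possibly of a larger structure. For locally flat $\mcC$, we show that the trivial projective cofibrations are generated, up to retracts, by the expected maps. Finally, we show that the conclusion cannot be improved to a model structure. There is a complete and cocomplete model category, with functorial factorizations, whose category of objects with an involution has no model structure with the pointwise weak equivalences.
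\end{abstract}

\section{Introduction}

Cofibration categories pass well to diagrams. Ordinary diagrams always carry a pointwise structure, see \cite[Chapter~9]{RB}, and Vok\v{r}\'inek \cite{V} constructed a finer projective structure in the enriched setting. Let a symmetric monoidal category $\mcV$ act on a cofibration category $\mcM$, and let $\mcC$ be a small $\mcV$-category. A \emph{projective cofibration} in $[\mcC,\mcM]$ is a map obtained by attaching cells
\begin{equation}\label{eq:cell}
\mcC(c,-)\otimes M\to\mcC(c,-)\otimes N,
\end{equation}
where $c\in\mcC$ and $M\to N$ is a cofibration. The main theorem of \cite{V} says that these maps and the pointwise weak equivalences make $[\mcC,\mcM]$ a cofibration category, provided that $\mcC$ is \emph{locally flat}. This means that each $\mcC(c,d)\otimes-$ preserves cofibrations, as well as weak equivalences between cofibrant objects.

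Later results give a projective model structure, at the price of size conditions. Building on \cite{HKRS,GKR}, Moser \cite{Moser} obtains one for accessible model structures on locally presentable enriched categories, assuming that each $\mcC(c,d)\otimes-$ preserves trivial cofibrations.

Our first theorem has no size condition on $\mcM$ and asks nothing about the effect of the hom-objects on weak equivalences. To state it, suppose that the category $\mcM$ carries a second cofibration structure with the same weak equivalences and at least as many cofibrations. We call the latter \emph{h-cofibrations}; such a device is familiar from \cite{MMSS}. The second structure is allowed to coincide with the first.

\begin{atheorem}\label{t:structure}
Let $\mcM$ be a cofibration $\mcV$-category and $\mcC$ a small $\mcV$-category. Suppose that each $\mcC(c,d)\otimes-$ takes cofibrations to h-cofibrations. Then the projective cofibrations and the pointwise weak equivalences make $[\mcC,\mcM]$ a cofibration $\mcV$-category, and its cofibrations are pointwise h-cofibrations.
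\end{atheorem}

When the two structures coincide and $\mcC$ is locally flat, this is the theorem of \cite{V}. The hypothesis is clearly necessary for the last assertion, and Example~\ref{e:failure} shows that it cannot be dropped from the first. The proof is shorter than the one in \cite{V}, as it does not replace $\mcC$ by a direct category.

The introduction of \cite{V} leaves open whether the trivial projective cofibrations have a similar description by cells, and suggests that they may not. Call a projective cofibration \emph{anodyne} if it can be built from cells \eqref{eq:cell} in which $M\to N$ is a trivial cofibration.

\begin{atheorem}\label{t:generation}
In the situation of Theorem~\ref{t:structure}, suppose also that each $\mcC(c,d)\otimes-$ takes trivial cofibrations to weak equivalences, as happens for locally flat $\mcC$.
\begin{itemize}
\item A projective cofibration $i$ is a weak equivalence if and only if there is a map $s$ such that both $s$ and $si$ are anodyne. In that case, $i$ is a retract of an anodyne map.
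\item Among cofibrant diagrams, the weak equivalences form the smallest class that contains the anodyne maps and has the 2-out-of-3 property.
\end{itemize}
\end{atheorem}

The retracts are needed, by Example~\ref{e:retracts}. The second part sharpens the description of weak equivalences in \cite{V}, which also uses closure under homotopy invariant colimits.

When $\mcM$ is a model category, one would like $[\mcC,\mcM]$ to be a model category too. The last section of \cite{V} comes close, by establishing the lifting axioms between cofibrant and fibrant diagrams. Dwyer and Spali\'nski \cite[p.~121]{DS} considered it unlikely that a natural model structure exists in general, and this doubt motivates the model approximations of Chach\'olski and Scherer \cite{CS}. We show that there may be no model structure at all, natural or not. We know of no earlier example of this kind.

\begin{atheorem}\label{t:counterexample}
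There is a locally small, complete and cocomplete model category $\mcM$, with functorial factorizations, that has the following property. If $\mcC$ is any ordinary small category containing an automorphism of order two, then $[\mcC,\mcM]$ admits no model structure whose weak equivalences are the pointwise ones.
\end{atheorem}

In particular, neither the projective nor the injective model structure exists for $\mcC=\bbZ/2$. Since ordinary categories are locally flat, the conclusion of Theorem~\ref{t:structure} cannot be improved to a model structure. We do not determine for which other shapes $\mcC$ such examples exist.

Theorems~\ref{t:structure} and~\ref{t:generation} are proved in Sections~\ref{s:structure} and~\ref{s:generation}. The proof of Theorem~\ref{t:counterexample} is independent of them and occupies Sections~\ref{s:sequences}--\ref{s:counterexample}.

\section{Some small examples}

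In the first three examples, $\mcV=\Ch_\bbZ$ and the weak equivalences are the quasi-isomorphisms. We regard the ring $\bbZ/2$ as a $\mcV$-category with one object.

\begin{example}\label{e:split}
Let $\mcA$ be a cocomplete abelian category with exact filtered colimits; it need not have a generator. Chain complexes in $\mcA$ form a cofibration category whose cofibrations are the degreewise split monomorphisms, with factorizations given by mapping cylinders. Tensoring with any complex of abelian groups preserves these cofibrations. Thus Theorem~\ref{t:structure} applies to \emph{every} small dg-category $\mcC$. For abelian groups, this includes $\mcC=\bbZ/2$, although $\bbZ/2\otimes-$ does not preserve trivial cofibrations: it destroys the acyclicity of $\bbZ\xra{2}\bbZ\to\bbZ/2$.
\end{example}

\begin{example}
Let $\mcM=\Ch_\bbZ$ with the projective cofibrations, and take the h-cofibrations from Example~\ref{e:split}. Again, Theorem~\ref{t:structure} applies to every $\mcC$ and recovers the familiar cell modules. The case $\mcC=\bbZ/2$ is the one used in \cite{V} to show the need for flatness. There is no conflict, because cofibrant diagrams are there required to be pointwise cofibrant.
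\end{example}

\begin{example}\label{e:failure}
Let $\mcM=\Ch_\bbZ$ with all monomorphisms as cofibrations, and let $\mcC=\bbZ/2$. Write $DG$ for the complex $G\xra{\id}G$ in degrees $1$ and $0$. The monomorphism $D\bbZ\to D\bbQ$ yields the cell $D(\bbZ/2)\to0$, which is a trivial projective cofibration between cofibrant diagrams. Its pushout along the projection to the cofibrant diagram $\Sigma\bbZ/2$ is $\Sigma\bbZ/2\to0$, which is not a weak equivalence. Hence $[\mcC,\mcM]$ is not a cofibration category.
\end{example}

\begin{example}\label{e:retracts}
Let $\mcV=\Set$, let $\mcM=\Ch_\bbQ$ with its usual structure, and let $\mcC$ be the group of order two. Diagrams are complexes over the group algebra $R\cong\bbQ\times\bbQ$. If $0\to B$ is anodyne, then $B$ is a direct sum of shifts of $DR$, so its modules of cycles are free. Now let $E_0=E_2$ be free of countably infinite rank, let $E_1=\bbQ$, and let $E_n=0$ otherwise. Put $B_n=E_n\oplus E_{n-1}$, with differential $(e,e')\mapsto(e',0)$. This is a bounded acyclic complex of free modules, so $0\to B$ is a trivial projective cofibration. It is not anodyne, because $E_1$ is not free.
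\end{example}

\section{Conventions and notation}

We use the axioms of \cite{V}. A \emph{cofibration category} has a class of weak equivalences, which contains the isomorphisms and has the 2-out-of-3 property. It also has a class of \emph{good} objects and a class of cofibrations between good objects, subject to the following conditions.
\begin{enumerate}
\item[(C1)] Coproducts of good objects, including the initial object $0$, exist and are good. Cofibrations are closed under composition and include the isomorphisms with a good domain.
\item[(C2)] The pushout of a (trivial) cofibration along a map between good objects exists and is a (trivial) cofibration.
\item[(C3)] Transfinite composites of (trivial) cofibrations exist and are (trivial) cofibrations.
\item[(C4)] Every map with a good domain is a cofibration followed by a weak equivalence.
\end{enumerate}
An object $M$ is \emph{cofibrant} if $0\to M$ is a cofibration. As in \cite{V}, we assume that in $\mcM$ all good objects are cofibrant. We assume the same of the second structure, whose good objects we call \emph{h-cofibrant}. By the gluing lemma \cite[Lemma~1.4.1]{RB}, the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence.

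A \emph{cofibration $\mcV$-category} is a cofibration category with an action $\otimes$ of $\mcV$. We assume throughout that the functors $K\otimes-$ preserve colimits; only the colimits in (C1)--(C3) for the second structure are used. The action on $[\mcC,\mcM]$ is the pointwise one.

We write $\mcC_c=\mcC(c,-)$. Maps $\mcC_c\otimes M\to X$ correspond to maps $M\to Xc$. A diagram is \emph{good} if it is pointwise h-cofibrant. A projective cofibration is a transfinite composite, starting at a good diagram, of pushouts of cells \eqref{eq:cell}.

\section{Chains in cofibration categories}

In this section, we work in a cofibration category whose good objects are cofibrant. The first lemma is standard, see \cite{RB}, and we include the short argument.

\begin{lemma}\label{l:ladder}
Let $(A_n)_{n\geq0}$ and $(B_n)_{n\geq0}$ be chains of cofibrations. A map of chains consisting of weak equivalences $A_n\to B_n$ induces a weak equivalence of colimits.
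\end{lemma}

\begin{proof}
Put $A_{-1}=B_{-1}=D_{-1}=0$ and choose, inductively, factorizations
\[D_{n-1}+_{(A_{n-1}+B_{n-1})}(A_n+B_n)\cof D_n\we B_n.\]
The maps $A_n\to D_n$ and $B_n\to D_n$ are trivial cofibrations. By (C2) and 2-out-of-3, the cofibrations $D_{n-1}+_{A_{n-1}}A_n\to D_n$ are trivial. The map $\colim A_n\to\colim D_n$ is a countable composite of their pushouts, so it is a weak equivalence. The same holds for $\colim B_n\to\colim D_n$, and hence for its retraction $\colim D_n\to\colim B_n$.
\end{proof}

The next lemma is a version of the usual trick of interleaving two chains.

\begin{lemma}\label{l:telescope}
Let $Z_0\cof Z_1\cof\cdots$ be a chain of cofibrations over an object $Y$. Suppose that each $Z_n\to Z_{n+1}$ factors over $Y$ through an object $E_n$ for which $E_n\to Y$ is a weak equivalence. Then $\colim Z_n\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
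Repeated use of (C4) gives a chain of cofibrations $Z_0'\cof E_0'\cof Z_1'\cof E_1'\cof\cdots$ with a levelwise weak equivalence to $Z_0\to E_0\to Z_1\to E_1\to\cdots$. Let $L$ be its colimit. The cofibrations $E_n'\to E_{n+1}'$ are trivial by 2-out-of-3. Hence $E_0'\to L$ is a weak equivalence, and so is $L\to Y$. By Lemma~\ref{l:ladder}, the map $L=\colim Z_n'\to\colim Z_n$ is a weak equivalence as well.
\end{proof}

\section{Proof of Theorem~\ref{t:structure}}\label{s:structure}

\paragraph{The closure axioms.}
By hypothesis, each cell \eqref{eq:cell} is a pointwise h-cofibration between good diagrams. Apply (C1)--(C3) to the second structure. We see that coproducts of good diagrams, pushouts of pointwise h-cofibrations along maps between good diagrams, and transfinite composites of pointwise h-cofibrations all exist pointwise. They are preserved by the action of $\mcV$, so they are colimits in $[\mcC,\mcM]$.

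It follows that projective cofibrations are pointwise h-cofibrations and that their pushouts and transfinite composites exist. These are again built from cells, so (C1)--(C3) hold for cofibrations. A trivial projective cofibration is a pointwise trivial h-cofibration, so (C2) and (C3) hold for trivial cofibrations too.

\paragraph{The factorization.}
Let $X\to Y$ be a map with $X$ good. We construct a chain of projective cofibrations $X=Z_0\cof Z_1\cof\cdots$ over $Y$, in the manner of the small object argument. Given $Z_n$, use (C4) for the first structure twice to choose, for each $c\in\mcC$, a commutative square
\[\xymatrix{
Q_c \ar[r] \ar[d]_-\sim & R_c \ar[d]^-\sim \\
Z_nc \ar[r] & Yc
}\]
in which $Q_c$ is cofibrant and $Q_c\to R_c$ is a cofibration. Let $Z_{n+1}$ be obtained from $Z_n$ by attaching all the cells $\mcC_c\otimes Q_c\to\mcC_c\otimes R_c$. The maps $R_c\to Yc$ extend $Z_n\to Y$ to $Z_{n+1}$.

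The map $Z_nc\to Z_{n+1}c$ factors over $Yc$ through the pushout $E=Z_nc+_{Q_c}R_c$. Both $Q_c$ and $Z_nc$ are h-cofibrant, and $Q_c\to R_c$ is an h-cofibration. Thus $E$ exists, and $R_c\to E$ is a weak equivalence by the gluing lemma for the second structure. Consequently, $E\to Yc$ is a weak equivalence.

Lemma~\ref{l:telescope}, applied to the second structure, now shows that $\colim Z_nc\to Yc$ is a weak equivalence for every $c$. Hence $X\to\colim Z_n\to Y$ is the required factorization.\qed

\section{Proof of Theorem~\ref{t:generation}}\label{s:generation}

Under the extra hypothesis, the cells of an anodyne map are pointwise trivial h-cofibrations. Thus anodyne maps are weak equivalences. For the converse, we have no lifting properties to use. Instead, we enlarge the target of each lifting problem by an anodyne map until a solution appears.

\begin{lemma}\label{l:retract}
For each trivial projective cofibration $i\colon A\to B$, there are a projective cofibration $s\colon B\to Z$ and a map $r\colon Z\to B$ such that $si$ is anodyne and $rs=\id$.
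\end{lemma}

\begin{proof}
Write $i$ as the composite of a continuous chain $(B_\alpha)_{\alpha\leq\lambda}$ in which each step attaches one cell. We construct a continuous chain of anodyne maps $(Z_\alpha)_{\alpha\leq\lambda}$, with $Z_0=A$, together with compatible factorizations
\[B_\alpha\xra{s_\alpha}Z_\alpha\xra{r_\alpha}B\]
of the maps $B_\alpha\to B$, starting from $s_0=\id$ and $r_0=i$. Each $r_\alpha$ is then a weak equivalence by 2-out-of-3. At limit stages, we take colimits.

Suppose that $B_{\alpha+1}$ is obtained by attaching $\mcC_c\otimes M\to\mcC_c\otimes N$ along $M\to B_\alpha c$. Factor the composite $M\to B_\alpha c\to Z_\alpha c$ as $M\cof Q\we Z_\alpha c$. The resulting maps from $Q$ and $N$ to $Bc$ agree on $M$, and we factor once more,
\[Q+_MN\cof R\we Bc.\]
Since $Q\to Z_\alpha c\to Bc$ is a weak equivalence, $Q\to R$ is a trivial cofibration. Let $Z_{\alpha+1}$ be obtained by attaching $\mcC_c\otimes Q\to\mcC_c\otimes R$ to $Z_\alpha$. The maps $N\to R$ and $R\to Bc$ define $s_{\alpha+1}$ and $r_{\alpha+1}$.

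Put $Z=Z_\lambda$, $s=s_\lambda$ and $r=r_\lambda$. It remains to see that $s$ is a projective cofibration. The map $Z_\alpha+_{B_\alpha}B_{\alpha+1}\to Z_{\alpha+1}$ is a pushout of the cell $\mcC_c\otimes(Q+_MN)\to\mcC_c\otimes R$. Hence so is the corresponding step of the continuous chain $(Z_\alpha+_{B_\alpha}B)_{\alpha\leq\lambda}$, whose composite is $s$.
\end{proof}

The lemma exhibits $i$ as a retract of $si$. The map $s$ is again a trivial projective cofibration, so we may iterate. We obtain a chain $A=B^0\to B^1=B\to B^2\to\cdots$ in which each $B^n\to B^{n+2}$ is anodyne. The maps from both $A$ and $B$ to its colimit are anodyne. Conversely, the existence of such a pair of anodyne maps makes $i$ a weak equivalence. This proves the first part.

Now let $\mathsf W$ be a class of maps between cofibrant diagrams that contains the anodyne ones and has the 2-out-of-3 property. By the first part, it contains the trivial projective cofibrations between cofibrant diagrams. Given a weak equivalence $f\colon X\to Y$ between cofibrant diagrams, factor $(f,\id)$ as $X+Y\cof D\we Y$. Both $X\to D$ and $Y\to D$ lie in $\mathsf W$. Hence so do the retraction $D\to Y$ and the map $f$.\qed

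\section{Categories of three-term sequences}\label{s:sequences}

The model category of Theorem~\ref{t:counterexample} is glued from simplicial sets and two further categories $\mcK$ and $\mcG$, which we construct in this section. The category $\mcK$ supplies an equivariant extension problem with no solution. The category $\mcG$ will force any model structure on diagrams to solve it. Both facts come from Cantor's theorem. From now on, $k$ is the field with two elements.

\paragraph{The construction.}
Let $\Lambda$ be either $k$ or $k[\tau]/(\tau^2-1)$. Let $\Phi$ be a functor, not necessarily additive, from $k$-vector spaces to projective $\Lambda$-modules, with $\Phi0=0$. An object $X$ of the category $\mcS=\mcS(\Lambda,\Phi)$ is a sequence
\[V_X\xra{a}W_X\xra{\partial}\Phi V_X,\qquad\partial a=0,\]
where $V_X$ is a vector space, $W_X$ is a $\Lambda$-module, $a$ is $k$-linear and $\partial$ is $\Lambda$-linear. A morphism $f$ consists of a $k$-linear map $f_V$ and a $\Lambda$-linear map $f_W$ with $f_Wa=af_V$ and $\partial f_W=\Phi(f_V)\partial$. We call $X$ \emph{exact} if the sequence is short exact.

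The category $\mcS$ has a zero object, and its colimits are computed on $V$ and $W$ separately. The limit of a diagram $(X_i)$ has
\begin{equation}\label{eq:limit}
V=\lim V_{X_i},\qquad W=\lim W_{X_i}\times_{\lim\Phi V_{X_i}}\Phi V.
\end{equation}
The functor $X\mapsto W_X$ has a right adjoint
\[\Gamma U=(U\to U\oplus\Phi U\to\Phi U),\]
with the evident inclusion and projection. Indeed, a map $\pi\colon W_X\to U$ corresponds to the morphism with components $\pi a$ and $(\pi,\Phi(\pi a)\partial)$. For a vector space $U$, given the trivial action of $\tau$ where relevant, we also write
\[\langle U\rangle=(U\xra{\id}U\xra{0}\Phi U).\]
The unit $\langle U\rangle\to\Gamma U$ is the identity on $V$.

\begin{proposition}\label{p:sequences}
The category $\mcS$ is a model category with functorial factorizations, in which all maps are weak equivalences and $f$ is a cofibration if and only if $f_W$ is injective with projective cokernel. The functor $\Gamma$ takes surjections to fibrations.
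\end{proposition}

\begin{proof}
Define the fibrations by the right lifting property against cofibrations. The last claim follows by adjunction. Both classes are closed under retracts, so it remains to factor a map $X\to Y$.

Let $U$ be the sum of $W_X$ and the free module on the set $W_Y$, with its canonical surjection to $W_Y$. Put $E=Y\times_{\Gamma W_Y}\Gamma U$. This gives a functorial factorization $X\to E\to Y$ whose second map is a fibration. By \eqref{eq:limit},
\[V_E=V_Y\times_{W_Y}U,\qquad W_E=U\times_{\Phi V_Y}\Phi V_E.\]
The map $V_E\to V_Y$ is a surjection of vector spaces and therefore splits. Hence $\Phi V_E\to\Phi V_Y$ is a split surjection with a projective kernel $K$, and $W_E\to U$ is a surjection with the same kernel. The composite $W_X\to W_E\to U$ is the inclusion. Thus $W_X\to W_E$ is injective, and its cokernel is an extension of $U/W_X$ by $K$, which is projective.
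\end{proof}

\paragraph{Detecting exactness.}
A \emph{probe} is a Reedy cofibrant cosimplicial object $A$ of $\mcS$. The functor $\mcS(A,-)\colon\mcS\to\sSet$ has a left adjoint, which takes $\partial\Delta^n\to\Delta^n$ to the $n$-th latching map of $A$. Thus $\mcS(A,-)$ takes fibrations to trivial Kan fibrations. In particular, it is right Quillen, and $\mcS(A,X)$ is contractible for fibrant $X$.

\begin{lemma}\label{l:probes}
If $\mcS(A,X)$ is connected for every probe $A$, then $X$ is exact.
\end{lemma}

\begin{proof}
Let $A^0$ be cofibrant and let $A^0+A^0\cof A^1\to A^0$ be a factorization of the fold map. These data extend to a probe, by inductively factoring the maps from latching to matching objects \cite[Section~5.2]{Hovey}. Therefore a function on $\mcS(A^0,X)$ is constant as soon as it takes equal values at the two ends of each map $A^1\to X$. We use this three times.

First, let $A^0=A^1=(k\to0\to\Phi k)$. Then $\mcS(A^0,X)=\ker a$, and the two ends of any map $A^1\to X$ agree. Hence $\ker a=0$.

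Second, let $A^0=(0\to\Lambda\to0)$, so that $\mcS(A^0,X)=\ker\partial$. Let $A^1=(k\to\Lambda e_0\oplus\Lambda e_1\to\Phi k)$, with $a(1)=e_0-e_1$ and $\partial=0$. It maps to $A^0$ by $e_0,e_1\mapsto1$. The two ends of a map $A^1\to X$ differ by an element of $a(V_X)$. Hence $\ker\partial=a(V_X)$.

Third, let $V=V_X$ and $m\in\Phi V$. Let $A^0=(V\to\Lambda\otimes V\to\Phi V)$, with $a(v)=1\otimes v$ and $\partial=0$, so that $\mcS(A^0,X)=\Hom_k(V,V)$. Obtain $A^1$ from $A^0+A^0$ by adding to its module a free generator $e$ with
\[\partial e=\Phi(i_0)m-\Phi(i_1)m,\]
where $i_0,i_1\colon V\to V\oplus V$ are the inclusions. The fold map extends to $A^1$ by $e\mapsto0$. The function $g\mapsto[\Phi(g)m]\in\coker\partial$ takes equal values at the two ends of any map $A^1\to X$. Comparing $g=\id$ with $g=0$, we see that $m$ lies in the image of $\partial$.
\end{proof}

\paragraph{The category $\mcK$.}
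Let $\mcK=\mcS(k,\Phi)$, where $\Phi V=V^{**}$ is the double dual. As this functor is additive, $\mcK$ is $k$-linear. Fix a vector space $N$ of countably infinite dimension. For a subspace $U'\subseteq U$, we regard $U'^{**}$ as a subspace of $U^{**}$.

\begin{lemma}\label{l:algebra}
For each cardinal $\kappa$, there are a vector space $U\supseteq N$ of dimension greater than $\kappa$ and a linear map $e\colon U^{**}\to U$ with the following property: the only subspace $U'\supseteq N$ of $U$ with $e(U'^{**})\subseteq U'$ is $U$ itself.
\end{lemma}

\begin{proof}
We use Ad\'amek's initial chain \cite{Adamek} for the functor $\Psi U=N\oplus U^{**}$. It has $U_0=0$, $U_{\alpha+1}=\Psi U_\alpha$ and colimits at limit ordinals, and its connecting maps satisfy $\iota_{\alpha+1,\beta+1}=\Psi\iota_{\alpha,\beta}$. Since $\Psi$ preserves injections, the connecting maps are injective by induction, and we regard them as inclusions. We have $U_1=N$, and the dimension increases strictly at each successor step.

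Choose a limit ordinal $\mu$ with $\dim U_\mu>\kappa$ and put $U=U_\mu$. Let $\rho\colon\Psi U=U_{\mu+1}\to U$ be a linear retraction of $\iota_{\mu,\mu+1}$, and let $e$ be its restriction to $U^{**}$. For $\alpha<\mu$, we have $\rho\circ\Psi\iota_{\alpha,\mu}=\iota_{\alpha+1,\mu}$, and so $U_{\alpha+1}=N+e(U_\alpha^{**})$ inside $U$. By induction, a subspace $U'$ as in the statement contains every $U_\alpha$.
\end{proof}

In what follows, an involution is an endomorphism whose square is the identity.

\begin{lemma}\label{l:no_extension}
Let $Z\in\mcK$ be an exact object with an involution $\sigma$, and let $j\colon\langle N\rangle\to Z$ satisfy $\sigma j=j$. Then there are a fibrant object $T$, an involution $\theta$ of $T$ and a map $x\colon\langle N\rangle\to T$ with $\theta x=x$, such that no map $y\colon Z\to T$ satisfies both $yj=x$ and $y\sigma=\theta y$.
\end{lemma}

\begin{proof}
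Take $U$ and $e$ from Lemma~\ref{l:algebra}, with $\kappa=\dim V_Z$, and let $T=\Gamma U$. Let $\theta$ be the identity on $V_T=U$, and put $\theta(u,\xi)=(u+e\xi,\xi)$ on $W_T=U\oplus U^{**}$. This is an involution because the characteristic is two. Let $x$ be given by the inclusion $N\subseteq U$.

Suppose that $y$ exists. Let $V'\subseteq V_Z$ be the subspace fixed by $\sigma$, and put $U'=y_V(V')$. Then $N\subseteq U'$ and $\dim U'\leq\kappa$. We obtain a contradiction by showing that $e(U'^{**})\subseteq U'$.

Any $\xi\in U'^{**}$ lifts to some $\eta\in V'^{**}\subseteq V_Z^{**}$, which is fixed by $\sigma$. By exactness, $\eta=\partial w$ for some $w\in W_Z$, and $\sigma w-w=a(v)$ for a unique $v\in V_Z$. In characteristic two, $\sigma w-w$ is fixed by $\sigma$, so $v\in V'$. We have $y_W(w)=(u,\xi)$ for some $u$, and therefore
\[(y_Vv,0)=y_W(\sigma w-w)=\theta(u,\xi)-(u,\xi)=(e\xi,0).\]
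Hence $e\xi\in U'$.
\end{proof}

This already shows that $[\bbZ/2,\mcK]$ has no projective model structure. A fibrant replacement of $\langle N\rangle$, with the trivial action, would be exact by Lemma~\ref{l:probes}, and every $x$ as above would extend to it.

\paragraph{The category $\mcG$.}
From now on, $\Lambda=k[\tau]/(\tau^2-1)$. Let $\mcG=\mcS(\Lambda,\Phi)$, where $\Phi V$ now has as a basis the ordered pairs $(s,t)$ of distinct non-empty subsets of $V$. A linear map $g$ takes $(s,t)$ to $(gs,gt)$ if $gs\neq gt$, and to zero otherwise. We let $\tau(s,t)=(t,s)$. Then $\Phi V$ is a free $\Lambda$-module and $\Phi0=0$.

\begin{lemma}\label{l:twisted}
Let $B\in\mcG$ be an exact object with an involution $\sigma$. Suppose that $V_B$ is infinite and that $\sigma$ acts non-trivially on it. Then there are an element $w\in W_B$ and a linear map $\varphi\colon W_B\to k$ such that
\[\sigma w=\tau w,\qquad\varphi(w)=1,\qquad\varphi\sigma=\varphi\tau=\varphi,\qquad\varphi a=0.\]
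\end{lemma}

\begin{proof}
Write $V=V_B$ and choose $v\in V$ with $\sigma v\neq v$. There are $2^{|V|}$ subsets $s\subseteq V$ that contain $v$ but not $\sigma v$. For each of them, the basis element $b_s=(s,\sigma s)$ satisfies $\sigma b_s=\tau b_s$. The sets $\{b_s,\tau b_s\}$ are pairwise disjoint, and they are stable under $\sigma$ and $\tau$.

Choose $w_s\in W_B$ with $\partial w_s=b_s$. Then $\sigma w_s-\tau w_s$ lies in $\ker\partial=a(V)$, which has only $|V|$ elements. So it takes the same value for two different subsets $s$ and $t$. Put $w=w_s-w_t$, and let $\varphi(w')$ be the sum of the coefficients of $b_s$ and $\tau b_s$ in $\partial w'$.
\end{proof}

\section{Gluing the model categories}\label{s:gluing}

\paragraph{A Quillen adjunction.}
Let $T\in\mcK$ be a fibrant object with an involution $\theta$. Each vector space $\mcK(Y,T)$ is a $\Lambda$-module, with $\tau$ acting by composition with $\theta$. Define
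\[f_T\colon\mcK\to\mcG^\op,\qquad f_TY=\Gamma\,\mcK(Y,T).\]
Then
\begin{equation}\label{eq:hom}
\mcG^\op(f_TY,B)\cong\Hom_\Lambda(W_B,\mcK(Y,T)).
\end{equation}
As a functor of $Y$, the right-hand side is represented by the kernel of a map between powers of $T$, read off from a free presentation of $W_B$. Thus $f_T$ has a right adjoint. Since $T$ is fibrant, $\mcK(-,T)$ takes cofibrations to surjections. By Proposition~\ref{p:sequences}, $f_T$ is therefore left Quillen.

\paragraph{The indexing poset.}
We define a large poset $\mcP$ and a model category $\mcM_p$ for each $p\in\mcP$. The elements and the generating relations are as follows.
\begin{itemize}
\item There is an element $o$, with $\mcM_o=\mcK$.
\item For each probe $A$ in $\mcK$, there is an element $A<o$, with $\mcM_A=\sSet$. To this relation we assign the Quillen adjunction whose right adjoint is $\mcK(A,-)$.
\item For each fibrant $T\in\mcK$ with a chosen involution, there is an element $T>o$, with $\mcM_T=\mcG^\op$. To this relation we assign the left Quillen functor $f_T$.
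\item For each such $T$ and each probe $A$ in $\mcG$, there is an element $(T,A)>T$, with $\mcM_{(T,A)}=\sSet^\op$. To this relation we assign the left Quillen functor $\mcG(A,-)\colon\mcG^\op\to\sSet^\op$.
\item There are a least element $\bot$ and a greatest element $\top$. Both $\mcM_\bot$ and $\mcM_\top$ are the terminal category.
\end{itemize}
Every set of elements of $\mcP$ has a join and a meet. Apart from $\bot$ and $\top$, the listed relations form a tree. Composing along it, we obtain coherent Quillen adjunctions
\[f_{pq}\colon\mcM_p\rightleftarrows\mcM_q\,{:}\,g_{pq}\qquad(p\leq q),\]
where $f_{\bot q}$ picks the initial object and $g_{p\top}$ the terminal one.

Let $\mcM$ be the Grothendieck construction. Its objects are pairs $(p,X)$ with $X\in\mcM_p$. A morphism $(p,X)\to(q,Y)$ exists only for $p\leq q$, and is a map $f_{pq}X\to Y$ or, equivalently, $X\to g_{pq}Y$. We call it
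\begin{itemize}
\item a weak equivalence if $p=q$ and it is a weak equivalence in $\mcM_p$,
\item a cofibration if $f_{pq}X\to Y$ is a cofibration,
\item a fibration if $X\to g_{pq}Y$ is a fibration.
\end{itemize}
This way of gluing model structures is due to Roig and Stanculescu \cite{Roig,Stanculescu}; see also \cite{HP,CM}. Our case is simple, and we give the proof in order to check functoriality.

\begin{proposition}\label{p:gluing}
The category $\mcM$ is a locally small, complete and cocomplete model category with functorial factorizations.
\end{proposition}

\begin{proof}
Local smallness is clear. The limit of a diagram $(p_i,X_i)$ is $(p,\lim g_{pp_i}X_i)$, where $p$ is the meet of the $p_i$, and colimits are dual. Since $\mcP$ is a poset, the 2-out-of-3 and retract axioms reduce to those of the $\mcM_p$.

A trivial fibration lies in a single $\mcM_r$. A lifting problem between it and a cofibration $(p,X)\to(q,Y)$ has $q\leq r$. It is equivalent to a lifting problem in $\mcM_r$ for the cofibration $f_{pr}X\to f_{qr}Y$, and so has a solution. The other lifting axiom is dual.

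To factor a map into a cofibration and a trivial fibration, we factor $f_{pq}X\to Y$ in $\mcM_q$. For the other factorization, we factor $X\to g_{pq}Y$ in $\mcM_p$. In both cases, the arrow to be factored depends functorially on the original map.

Fix one of the two kinds of factorization. To make it functorial, we need a functorial factorization $X\to E_p(h)\to Y$ of the arrows $h\colon X\to Y$ in each $\mcM_p$. We also need natural maps
\[E_p(g_{pq}h)\to g_{pq}E_q(h),\]
compatible with the maps from the domain and to the codomain, and with composition in $\mcP$. There is no choice to be made at $\bot$ and $\top$. As the rest of $\mcP$ is a tree, it suffices to define these maps for the listed relations $p<q$. We start with the given factorization in $\mcM_o$ and move outwards, writing $f=f_{pq}$ and $g=g_{pq}$.

If $E_p$ is known and $h\colon X\to Y$ lies in $\mcM_q$, we define $E_q(h)$ by applying the given factorization of $\mcM_q$ to
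\[X+_{fgX}fE_p(gh)\to Y.\]
Since $f$ is left Quillen, this is a factorization of $h$ of the right kind, and it comes with a natural map $fE_p(gh)\to E_q(h)$. Dually, if $E_q$ is known and $h\colon X\to Y$ lies in $\mcM_p$, we define $E_p(h)$ by factoring
\[X\to Y\times_{gfY}gE_q(fh).\]
For an arrow $h'$ of $\mcM_q$, the required map is then $E_p(gh')\to gE_q(fgh')\to gE_q(h')$.
\end{proof}

We record a consequence of the description of limits. For $p\leq q$ and $h\colon X\to Y$ in $\mcM_q$, the pullback of $h$ along the canonical map $(p,g_{pq}Y)\to(q,Y)$ is $g_{pq}h$. Dually, $f_{pq}h$ is a pushout of $h$ for any arrow $h$ of $\mcM_p$. The same holds for maps of diagrams.

\section{Proof of Theorem~\ref{t:counterexample}}\label{s:counterexample}

Let $\mcM$ be the model category of Proposition~\ref{p:gluing}. Let $\sigma\colon c\to c$ be an automorphism of order two in $\mcC$; we denote its action on the value at $c$ of any diagram by $\sigma$ as well. Suppose that $[\mcC,\mcM]$ has a model structure with the pointwise weak equivalences. We construct a trivial cofibration and a fibration in this structure, and a square between them with no diagonal.

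Note that a diagram weakly equivalent to one with values in $\mcM_p$ also has values in $\mcM_p$. Moreover, all maps between diagrams in $\mcM_o$ are weak equivalences, and likewise for each $\mcM_T$.

\paragraph{The trivial cofibration.}
Give $\langle N\rangle\in\mcK$ the trivial action of $\{\id,\sigma\}$, and let $X\in[\mcC,\mcK]$ be its left Kan extension to $\mcC$. Let $0$ be the constant diagram on the zero object of $\mcK$. Regarding both as diagrams in $\mcM_o$, factor $X\to0$ into a trivial cofibration $i\colon X\to Z$ and a fibration $Z\to0$.

Then $Z$ has values in $\mcM_o$ and $Z\to0$ is a trivial fibration. Hence its pullbacks are weak equivalences. In particular, $\mcK(A,Zc)\to\Delta^0$ is a weak equivalence for every probe $A$ in $\mcK$. By Lemma~\ref{l:probes}, $Zc$ is exact.

The composite $j\colon\langle N\rangle\to Xc\to Zc$ satisfies $\sigma j=j$. Let $T$, $\theta$ and $x$ be given by Lemma~\ref{l:no_extension}. The pair $(T,\theta)$ is an element $T$ of $\mcP$.

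\paragraph{The fibration.}
Let $U$ be the $\mcC^\op$-diagram of vector spaces in which $Ud$ has the basis $\mcC(d,c)\times\mathbb N$. The space $Uc$ is infinite and $\sigma$ acts non-trivially on it. The unit $\langle U\rangle\to\Gamma U$ is a map of $\mcC^\op$-diagrams in $\mcG$. We regard it as a map $\Gamma U\to\langle U\rangle$ of $\mcC$-diagrams in $\mcM_T=\mcG^\op$, and factor it into a trivial cofibration $\Gamma U\to B$ and a fibration $q\colon B\to\langle U\rangle$.

Then $B$ has values in $\mcM_T$. The pushouts of $\Gamma U\to B$ are weak equivalences. In particular, $\mcG(A,Bc)\to\mcG(A,\Gamma Uc)$ is a weak equivalence for every probe $A$ in $\mcG$. Its target is contractible, because $\Gamma Uc$ is fibrant in $\mcG$. By Lemma~\ref{l:probes}, $Bc$ is exact.

In $\mcG$, we have equivariant maps $\langle Uc\rangle\to Bc\to\Gamma Uc$ whose composite is the identity on $V$. Thus $Uc$ is an equivariant retract of $V_{Bc}$, and Lemma~\ref{l:twisted} provides $w\in W_{Bc}$ and $\varphi\colon W_{Bc}\to k$.

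\paragraph{The square.}
By \eqref{eq:hom}, a map from a diagram $Y$ in $\mcM_o$ to a diagram $B'$ in $\mcM_T$ is a natural family of $\Lambda$-linear maps $W_{B'd}\to\mcK(Yd,T)$, for $d\in\mcC$. For $Y=X$, the universal property of the Kan extension identifies such a family with a single $\sigma$-invariant $\Lambda$-linear map $W_{B'c}\to\mcK(\langle N\rangle,T)$. Consider the square
\[\xymatrix{
X \ar[r]^-{u} \ar[d]_-{i} & B \ar[d]^-{q} \\
Z \ar[r]_-{0} & \langle U\rangle
}\]
whose bottom map is the family of zero maps, and in which $u$ corresponds to
\[W_{Bc}\to\mcK(\langle N\rangle,T),\qquad w'\mapsto\varphi(w')\,x.\]
This map is $\sigma$-invariant because $\varphi\sigma=\varphi$. It is $\Lambda$-linear because $\varphi\tau=\varphi$ and $\theta x=x$. The map $a$ of $\langle Uc\rangle$ is surjective, so the image of $W_{\langle Uc\rangle}\to W_{Bc}$ lies in $a(V_{Bc})$, where $\varphi$ vanishes. Hence $qu=0$ and the square commutes.

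By the lifting axiom, there is a diagonal $Z\to B$. Its component at $c$ is a $\Lambda$-linear map $\ell\colon W_{Bc}\to\mcK(Zc,T)$ that satisfies
\[\ell(\sigma w')=\ell(w')\circ\sigma,\qquad\ell(w')\circ j=\varphi(w')\,x\]
for all $w'\in W_{Bc}$. Put $y=\ell(w)\colon Zc\to T$. Then $yj=x$ and
\[y\sigma=\ell(\sigma w)=\ell(\tau w)=\theta y.\]
This contradicts the choice of $T$, $\theta$ and $x$.\qed

\end{document}
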